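\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhp}{\mathcal{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
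\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Harmonic metrics as residues of reduced Eisenstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franc asked whether the harmonic metrics of nonabelian Hodge theory can be extracted from Eisenstein series. We give a construction of this kind that always succeeds. To a filtered representation of a Fuchsian lattice we attach Gram matrices whose entries are linear Poincar\'e series, and we call the limit of their Schur complements the reduced Eisenstein metric. Whenever a tame harmonic metric exists, the reduced Eisenstein metric has a simple pole at $s=1$, and the residue is such a metric. In general, its range of convergence is determined by the extreme Harder--Narasimhan slope. A variant solves Hitchin's equations on compact Riemann surfaces. The proofs rest on an exact linearization of the harmonic metric equation.
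\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\rho$ be a finite-dimensional representation of a lattice $\Gamma\subset\SL_2(\RR)$. A metric for $\rho$ is an equivariant function $H$ from the upper half plane to positive definite Hermitian matrices. It is \emph{harmonic} if $\cT(H)=0$, where
\begin{equation}\label{eq:T}
\cT(H)=\Delta H-y^2\left(\partial_xH\,H^{-1}\partial_xH+\partial_yH\,H^{-1}\partial_yH\right).
\end{equation}
A harmonic metric turns $\rho$ into a Higgs bundle with Higgs field $-\frac12H^{-1}\partial H$, so to know these metrics is to know the nonabelian Hodge correspondence. Their existence is due to Donaldson \cite{Donaldson} and Corlette \cite{Corlette} on compact curves, and to Simpson \cite{Simpson90} when there are cusps. The passage in the opposite direction is due to Hitchin \cite{Hitchin} and Simpson \cite{Simpson88}. These theorems are proved by nonlinear analysis, and they supply no formula for the metric.

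Franc \cite{Franc} proposed to look for a formula among Eisenstein series. For $\Gamma=\SL_2(\ZZ)$ he introduced the \emph{Eisenstein metrics}
\begin{equation}\label{eq:franc}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\rho(\gamma)^*h(\gamma\tau)\rho(\gamma)\Im(\gamma\tau)^s .
\end{equation}
He found that the residue at the rightmost pole is harmonic when $\rho$ is unitary and when $\rho$ is the inclusion representation. In \cite[\S3]{Franc} he asked whether, in general, a residue or some other metric derived from such series is harmonic and tame, with the aim of treating a whole moduli space by one construction. The obstacle is that \eqref{eq:franc} is a linear average and \eqref{eq:T} is not linear.

We show that a single operation from linear algebra overcomes this obstacle. A series of the type \eqref{eq:franc} is the upper left block of an infinite positive semidefinite matrix of Poincar\'e series, formed with kernels that do not depend on $\rho$ or $\Gamma$. We replace that block by its Schur complement. More precisely, we take the Schur complements of finite sections of the matrix, with the series truncated, and pass to a monotone limit. The result is the \emph{reduced Eisenstein metric} $\HH(\tau,s)$ of Definition~\ref{d:reduced}.

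\begin{thm}\label{t:main}
Let $\rho$ be a polystable filtered representation of slope zero of a lattice in $\SL_2(\RR)$. Then $\HH(\tau,s)$ is finite for every real $s>1$. It continues meromorphically to a neighbourhood of $s=1$, where it has a simple pole, and the residue is a tame harmonic metric for $\rho$.
\end{thm}

By Simpson's theorem, the hypothesis holds exactly when a tame harmonic metric exists. There is no restriction on the rank, the weights or the monodromy at the cusps. In particular the theorem covers every irreducible representation of $\SL_2(\ZZ)$ with every choice of exponents (Example~\ref{e:modular}). Theorem~\ref{t:pole} is a more precise version, which identifies the residue exactly.

Section~\ref{s:reduced} contains the construction, and Section~\ref{s:harmonic} recalls Simpson's theorem. The central result is Theorem~\ref{t:comparison} in Section~\ref{s:linear}: the construction inverts the nonlinear operator $s(s-1)-\cT$, just as the resolvent kernel inverts $s(s-1)-\Delta$. The reason is that the Schur complement solves a least squares problem over martingales driven by \emph{half} of the noise of a Brownian motion. Completing the square in this problem produces exactly the quadratic term in \eqref{eq:T}. We deduce Theorem~\ref{t:main} in Section~\ref{s:pole}. In Section~\ref{s:abscissa} we drop the stability hypothesis.

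\begin{thm}\label{t:abscissa}
Let $\rho$ be any filtered representation, and let $\mu_{\max}$ be the largest slope of a nonzero quotient of $\rho$. For $s>1$ and $\tau\in\uhp$, the form $\HH(\tau,s)$ is finite if and only if $s(s-1)>\mu_{\max}$.
\end{thm}

Section~\ref{s:family} treats the indecomposable family with which \cite{Franc} ends. With the exponents chosen there, the reduced Eisenstein metric has a simple pole with harmonic residue. With trivial weights it grows like $(s-1)^{-2}$, and we compute the leading coefficient. Section~\ref{s:higgs} treats the opposite direction of the correspondence.

\begin{thm}\label{t:higgs}
For a polystable Higgs bundle of degree zero on a compact hyperbolic surface, the reduced metric of Section~\ref{s:higgs} has a simple pole at $s=1$, and the residue solves Hitchin's equations.
\end{thm}

We know of no earlier formula of this generality. Heller, Heller and Traizet \cite{HHT} obtain expansions in small parabolic weights for rank two on the four-punctured sphere, and the proposal of Gaiotto, Moore and Neitzke \cite{GMN} concerns large Higgs fields. Hermitian--Einstein metrics are constructed by iteration in \cite{CSZ} and \cite{FXYY}, where each step is itself a nonlinear equation. Linear Eisenstein series with non-unitary twists are studied in \cite{FP}.

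Several of our ingredients have precedents. The model for describing a canonical metric by least squares is the matrix Szeg\H{o} theorem of Wiener and Masani \cite{WM}, which gives flat metrics on a disc. Coifman and Semmes \cite{CS} related it to the Yang--Mills equations and to Perron's method. Completing the square is the standard device of linear-quadratic stochastic control \cite{Bismut}. Nonlinear probabilistic descriptions of harmonic maps appear in \cite{Kendall} and \cite{CY}. The equation $s(s-1)H-\cT(H)=\Theta$ is a perturbation in the spirit of Uhlenbeck and Yau \cite{UY}. It is the flat analogue of the prescribed Hermitian--Yang--Mills tensor equation, for which Wang, Yang and Yau \cite{WYY} prove a comparison theorem.

\begin{rmk}
We use the existence theorems for harmonic metrics and do not reprove them. We give no rate for the limits that define $\HH(\tau,s)$. We also make no claim about the residue of the unreduced series \eqref{eq:franc}, or about the Kloosterman sums in its Fourier expansion.
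\end{rmk}

\subsection{Notation and conventions}
\begin{enumerate}
\item[---] $G=\SL_2(\RR)$, and $\Gamma\subset G$ is a lattice containing $-I$. The quotient $Y=\Gamma\backslash\uhp$ has area $\abs Y$. Integrals over $Y$ use the measure $y^{-2}dx\,dy$.
\item[---] $\tau=x+iy$, $\partial_1=\partial_x$, $\partial_2=\partial_y$ and $\Delta=y^2(\partial_1^2+\partial_2^2)$. Gradients $\nabla$ are hyperbolic.
\item[---] $\lambda=s(s-1)$, with $s>1$ unless we say otherwise.
\item[---] $V=\CC^d$, $H[v]=v^*Hv$ and $\be(M)=e^{2\pi iM}$. A \emph{metric for $\rho$} is a smooth positive definite function $H$ on $\uhp$ with $H(\gamma\tau)[\rho(\gamma)v]=H(\tau)[v]$. Our matrices are the complex conjugates of those in \cite{Franc}.
\item[---] To work \emph{in a cusp}, we conjugate it to $\infty$ so that its stabilizer $\Gamma_\infty$ is generated by $-I$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and we take $0\le x\le1$ and $y$ large.
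\item[---] $\sy\geq1$ is a smooth function on $Y$ that equals $y$ in each cusp. Thus $\Delta\sy$ and $1+\Delta\log\sy$ have compact support.
\end{enumerate}

\section{Reduced Eisenstein metrics}\label{s:reduced}

\begin{dfn}
A \emph{filtered representation} is a representation $\rho\colon\Gamma\to\GL(V)$ together with, at each cusp, an increasing filtration $(V_a)_{a\in\RR}$ by $\Gamma_\infty$-stable subspaces. By this we mean that there are a basis $v_1,\dots,v_d$ and real \emph{weights} $a_1,\dots,a_d$ such that $V_a$ is spanned by the $v_i$ with $a_i\le a$. In such a basis put $N(y)=\diag(e^{a_1y},\dots,e^{a_dy})$. A positive definite function $H$ is \emph{tame} in the cusp if, for some $C$,
\[
y^{-C}N(y)\le H(\tau)\le y^CN(y).
\]
A metric is tame if it is tame in every cusp. The \emph{slope} $\mu(V)$ is the sum of all the weights at all the cusps, divided by $d\abs Y$.
\end{dfn}

Tameness does not depend on the basis. A \emph{seed} at a cusp is a smooth positive definite function $h$ on $\uhp$ that is tame in that cusp and obeys the transformation law of a metric under $\Gamma_\infty$. Seeds exist: take $h(\tau)[v]=N(y)[\be(-Lx)v]$, where $L$ is a polynomial in $\rho(T)$ with $\be(L)=\rho(T)$ and the basis consists of eigenvectors of $\rho(-I)$.

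\begin{ex}\label{e:exponents}
Let $\Gamma=\SL_2(\ZZ)$, and let $L$ be a choice of exponents, that is, a matrix commuting with $\rho(-I)$ such that $\be(L)=\rho(T)$. Put $\ell_0=\frac1d\Re\Tr L$, and give the generalized $\ell$-eigenspace of $L$ the weight $4\pi(\Re\ell-\ell_0)$. This \emph{balanced filtration} has slope zero. If $h_0$ is positive definite and $\rho(-I)$-invariant, then
\[
h(\tau)=e^{-4\pi\ell_0y}\,\be(-L\tau)^*h_0\,\be(-L\tau)
\]
is a seed. Apart from the scalar factor, it is the seed used in \cite{Franc}.
\end{ex}

Choose $y_0>0$ so small that the translates of $\{y>y_0\}$ cover $\uhp$. Let $\psi$ be a smooth function that vanishes for $y\le y_0$, is positive for $y>y_0$, and equals $e^{-\sqrt y}$ for large $y$. Given a seed at each cusp, form the locally finite Poincar\'e series
\begin{equation}\label{eq:source}
\Theta(\tau)=\sum_{\text{cusps}}\ \sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\rho(\gamma)^*h(\gamma\tau)\rho(\gamma)\,\psi(\Im\gamma\tau).
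\end{equation}
Then $\Theta$ is a metric and $e^{\sqrt\sy}\Theta$ is tame. We use nothing else about it, and we call any such metric a \emph{source}. If $Y$ is compact, every metric is a source.

Next we describe the kernels. Regard
\[
X_1=X_3=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad X_2=X_4=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
as left-invariant vector fields on $G$, and let $X_0$ be the identity operator. The repetition is deliberate. We lift functions from $\uhp$ to $G$ by $g\mapsto gi$. On such functions $X_1$ and $X_2$ are the derivatives along an orthonormal frame, and $X_1^2+X_2^2=\Delta$. We use this formula to extend $\Delta$ to $G$.

Let $\cF$ be the space of smooth right $\SO(2)$-finite functions on $G$ that are bounded together with all their left-invariant derivatives. We check below that $R=(\lambda-\Delta)^{-1}$ exists on $\cF$. In weight $2k$ the operator $\Delta$ is the Casimir operator minus $k^2$, so $R$ is convolution with the classical resolvent kernel \cite{Fay} at the point $s_k>1$ with $s_k(s_k-1)=\lambda+k^2$.

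For a word $\alpha=j_1\cdots j_n$ in the letters $0,1,2,3,4$, put
\[
D_\alpha=RX_{j_1}RX_{j_2}\cdots RX_{j_n}R,\qquad D_\emptyset=R,
\]
and extend linearly to sums of words. Define a product of words, with unit $\emptyset$, by the recursion
\[
\alpha i*\beta j=(\alpha*\beta j)i+(\alpha i*\beta)j+
\begin{cases}(\alpha*\beta)0&\text{if }i=j\ne0,\\ \text{nothing}&\text{otherwise.}\end{cases}
\]
A \emph{cutoff} is a smooth compactly supported function $\zeta\colon\uhp\to[0,1]$.

\begin{dfn}\label{d:reduced}
Let $\Theta$ be a smooth positive definite function on $\uhp$, let $\zeta$ be a cutoff, and let $\tau=gi$. Put $E_\alpha=D_\alpha(\zeta\Theta)(g)$. Let $\cG_n$ be the block matrix $(E_{\alpha*\beta})$, where $\alpha$ and $\beta$ run over the empty word and the words of length at most $n$ that end in $1$ or $2$. Write
\[
\cG_n=\begin{pmatrix}E_\emptyset&B\\B^*&C\end{pmatrix},\qquad S_n(\zeta,\tau,s)=E_\emptyset-BC^{-1}B^*,
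\]
using the generalized inverse if $C$ is singular. The \emph{reduced metric} of $\Theta$ is
\[
\HH(\tau,s)[v]=\sup_\zeta\ \lim_{n\to\infty}S_n(\zeta,\tau,s)[v]\in[0,\infty].
\]
When $\Theta$ is a source for $\rho$, we call $\HH$ the \emph{reduced Eisenstein metric}.
\end{dfn}

\begin{ex}
The first two Gram matrices are $\cG_0=E_\emptyset$ and
\[
\cG_1=\begin{pmatrix}E_\emptyset&E_1&E_2\\E_1&E_0+2E_{11}&E_{12}+E_{21}\\E_2&E_{12}+E_{21}&E_0+2E_{22}\end{pmatrix}.
\]
The operators $D_\alpha$ commute with $G$ and act on \eqref{eq:source} term by term. The cutoff makes the sum finite. Suppose that $\Gamma=\SL_2(\ZZ)$ and that the seed is constant. For $y\le y_0$ we have
\[
R\psi(y)=c(s)y^s,\qquad c(s)=\frac1{2s-1}\int_0^\infty\psi(t)t^{-s-1}dt.
\]
So for large $s$, and without the cutoff, $E_\emptyset$ agrees with $c(s)$ times the series \eqref{eq:franc} in all but finitely many terms. In the same sense, the other entries are combinations of Eisenstein series of even weight at the points $s_k$, and of their derivatives in the spectral parameter.
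\end{ex}

To see that the definition makes sense, we exhibit $\cG_n$ as a Gram matrix. Let $W^1,\dots,W^4$ be independent standard Brownian motions, and put $W^0_t=t$. Let $g_t$ solve the Stratonovich equation $dg_t=\sum_{j=1}^4g_tX_j\circ dW^j$ with $g_0=g$. Since $\frac12\sum_{j=1}^4X_j^2=\Delta$, It\^o's formula reads
\begin{equation}\label{eq:ito}
df(g_t)=\sum_{j=1}^4X_jf(g_t)\,dW^j+\Delta f(g_t)\,dt .
\end{equation}
For a process $Z$ write $\EE_\lambda Z=\EE\int_0^\infty e^{-\lambda t}Z_t\,dt$. Call a $V$-valued martingale \emph{admissible} if it has the form
\begin{equation}\label{eq:admissible}
M_t=v+\int_0^t\xi_1\,dW^1+\int_0^t\xi_2\,dW^2,\qquad \EE_\lambda\abs{\xi_j}^2<\infty .
\end{equation}
Here the $\xi_j$ are progressively measurable and may depend on all four Brownian motions.

\begin{prop}\label{p:gram}
The operator $\lambda-\Delta$ is invertible on $\cF$, and $\cG_n$ is positive semidefinite. The form $S_n$ depends on $g$ only through $\tau$, decreases with $n$, and increases with $\zeta$. Moreover
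\begin{equation}\label{eq:leastsquares}
\lim_{n\to\infty}S_n(\zeta,\tau,s)[v]=\inf_M\ \EE_\lambda\big((\zeta\Theta)(g_t)[M_t]\big),
\end{equation}
where $M$ runs over the admissible martingales with $M_0=v$.
\end{prop}

\begin{proof}
For $f\in\cF$, formula \eqref{eq:ito} gives $\EE_\lambda\big((\lambda-\Delta)f(g_t)\big)=f(g)$, so $\lambda-\Delta$ is injective. The function $F(g)=\EE_\lambda f(g_t)$ is bounded and solves $(\lambda-\Delta)F=f$ weakly. Multiplying $g$ on the right by an element of $\SO(2)$ amounts to rotating both $(W^1,W^2)$ and $(W^3,W^4)$, so $F$ involves only the $\SO(2)$-types of $f$. On each type, $\Delta$ agrees with a left-invariant elliptic operator. Interior estimates then give $F\in\cF$.

Define iterated integrals by $I_\emptyset=1$ and $I_{\alpha j}(t)=\int_0^tI_\alpha\,dW^j$. Their moments grow polynomially in $t$, and It\^o's product rule gives $I_\alpha I_\beta=I_{\alpha*\beta}$. The process $e^{-\lambda t}I_{\alpha j}(t)\,Rf(g_t)$ starts at $0$ and has drift
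\[
e^{-\lambda t}\big(I_\alpha\,X_jRf(g_t)-I_{\alpha j}\,f(g_t)\big).
\]
Hence $\EE_\lambda(I_{\alpha j}f(g_t))=\EE_\lambda(I_\alpha X_jRf(g_t))$, and by induction $\EE_\lambda(I_\alpha f(g_t))=D_\alpha f(g)$. Therefore
\[
\sum_{\alpha,\beta}v_\alpha^*E_{\alpha*\beta}v_\beta=\EE_\lambda\big((\zeta\Theta)(g_t)[M_t]\big)\qquad\text{for }M=\sum_\alpha I_\alpha v_\alpha .
\]
So $\cG_n\geq0$, and $S_n[v]$ is the minimum of this expression subject to $v_\emptyset=v$. Both monotonicity statements follow. The span of the $I_\alpha$ that occur is stable under the rotations above, so $S_n$ depends only on $\tau$.

It remains to prove \eqref{eq:leastsquares}. The function $\zeta\Theta$ is bounded, and $\lambda\EE_\lambda\abs M^2=\abs v^2+\sum_j\EE_\lambda\abs{\xi_j}^2$. It is therefore enough to show that the $I_\alpha$, for all words $\alpha$, span a dense subspace of the progressively measurable processes with $\EE_\lambda\abs\xi^2<\infty$. By the Wiener chaos expansion, this Hilbert space is an orthogonal sum over the words $j_1\cdots j_m$ in the nonzero letters. Each summand consists of the kernels on $0=t_0<t_1<\dots<t_{m+1}=t$ that are square integrable against $e^{-\lambda t}$. The word $0^{n_0}j_10^{n_1}\cdots j_m0^{n_m}$ has kernel $\prod_i(t_{i+1}-t_i)^{n_i}/n_i!$. These kernels span a dense subspace, by the completeness of the Laguerre polynomials.
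\end{proof}

In particular, the supremum in Definition~\ref{d:reduced} is the limit along any increasing sequence of cutoffs that is eventually $1$ on each compact set. Since $\Gamma$ permutes the cutoffs, a reduced Eisenstein metric obeys the transformation law of a metric.

\section{Tame harmonic metrics}\label{s:harmonic}

For an invertible matrix function $H$, put
\[
\sigma(H)=H^{-1}\cT(H)=y^2\sum_{j=1}^2\partial_j(H^{-1}\partial_jH).
\]
Then $\sigma(e^fH)=\sigma(H)+\Delta f$ for scalar functions $f$. If $H$ is a metric, $\sigma(H)$ is self-adjoint for $H$, and its vanishing is the harmonicity condition of \cite[\S3]{Franc}.

Subrepresentations and quotients of a filtered representation carry induced filtrations. We call $V$ \emph{stable} if $\mu(Q)<\mu(V)$ for every proper nonzero quotient $Q$, and \emph{polystable} if it is a direct sum of stable filtered representations of equal slope. Our weights are $-4\pi$ times Simpson's, so these are his notions; see also \cite{FrancRayan}. Let $\cA$ be the algebra of endomorphisms of $V$ that commute with $\rho$ and preserve the filtrations.

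\begin{thm}[Donaldson, Corlette, Simpson]\label{t:simpson}
A filtered representation has a tame harmonic metric if and only if it is polystable of slope zero. If $K_0$ is such a metric, then:
\begin{enumerate}
\item the endomorphisms $K_0^{-1}\partial_jK_0$ have bounded $K_0$-norm in each cusp;
\item $\cA$ is closed under $K_0$-adjoints and commutes with the $K_0^{-1}\partial_jK_0$;
\item the tame harmonic metrics are the $K_0b$ with $b\in\cA$ self-adjoint and positive.
\end{enumerate}
\end{thm}

For Riemann surfaces this is the Main Theorem of \cite{Simpson90}, together with the estimates proved there for the Higgs field and for the norms of flat sections. For general $\Gamma$, choose a torsion-free normal subgroup $\Gamma'$ of finite index. The Harder--Narasimhan filtration and the socle over $\Gamma'$ are canonical, hence $\Gamma$-stable, so a stable representation is polystable over $\Gamma'$. Its tame harmonic metrics over $\Gamma'$ form a symmetric space of nonpositive curvature, on which the finite group $\Gamma/\Gamma'$ has a fixed point. The other assertions descend by taking invariants.

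\begin{lem}\label{l:normal}
Let $\rho$ be polystable of slope zero, and let $\Theta$ be a source. There is a unique tame harmonic metric $K_\Theta$ such that
\begin{equation}\label{eq:normal}
\int_Y\Tr(aK_\Theta^{-1}\Theta)=\abs Y\Tr a\qquad\text{for all }a\in\cA .
\end{equation}
If $\rho$ is stable, then $K_\Theta=\Big(\frac1{d\abs Y}\int_Y\Tr(K_0^{-1}\Theta)\Big)K_0$.
\end{lem}

\begin{proof}
The norm of $K_0^{-1}\Theta$ is $O(\sy^Ce^{-\sqrt\sy})$. Thus $a\mapsto\abs Y^{-1}\int_Y\Tr(aK_0^{-1}\Theta)$ is a faithful positive functional on $\cA$, and it equals $\Tr(ab)$ for a unique positive $b\in\cA$. The metric $K_0b'$ satisfies \eqref{eq:normal} exactly when $b'=b$.
\end{proof}

\section{Linearizing the harmonic metric equation}\label{s:linear}

Let $F$ be a smooth Hermitian function on $\uhp$, and let $M$ be a stochastic integral of the form \eqref{eq:admissible}. By \eqref{eq:ito}, the process $F(g_t)[M_t]$ has drift
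\[
(\Delta F)[M]+\sum_{j=1}^2\Big(2\Re\big(\xi_j^*(X_jF)M\big)+F[\xi_j]\Big).
\]
Where $F$ is positive definite we complete the square, and the drift becomes
\begin{equation}\label{eq:square}
\cT(F)[M]+\sum_{j=1}^2F\big[\xi_j+F^{-1}(X_jF)M\big].
\end{equation}
This explains the repeated vector fields. If $M$ were constant, the drift would be $(\Delta F)[M]$, which leads to the linear series. If $M$ could use all four Brownian motions, the quadratic term in $\cT$ would be doubled. Using two of the four gives exactly $\cT$.

For a smooth positive definite function $H$, write $\Theta_H=\lambda H-\cT(H)$. Then
\begin{equation}\label{eq:scaling}
\Theta_{e^fH}=e^f\big(\Theta_H-(\Delta f)H\big).
\end{equation}
The inequality $\Theta_H\geq\Theta$ is equivalent to $\sigma(H)+H^{-1}\Theta\le\lambda$, and likewise with both inequalities reversed.

\begin{thm}\label{t:comparison}
Let $H$ and $\Theta$ be smooth positive definite functions on $\uhp$, and let $\HH$ be the reduced metric of $\Theta$.
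\begin{enumerate}
\item If $\Theta_H\geq\Theta$, then $\HH\le H$.
\item If $\Theta_H\le\Theta$ and $H\le C\Theta$ for some constant $C$, then $\HH\geq H$.
\item If $H$ and $\Theta$ are metrics for $\rho$, the last hypothesis in \textup{(2)} can be weakened to $H\le C_\veps e^{\veps\sy}\Theta$ for every $\veps>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\tau$ and $v$, and let $r$ be the distance from $\tau$.

(1) Let $\zeta$ be a cutoff supported in $\{r\le r_0\}$. The martingale that kills the squares in \eqref{eq:square} for $F=H$ need not be admissible, so we first modify $H$ away from the support of $\zeta$.

Choose a smooth positive definite $H'$ that equals $H$ for $r\le r_0+1$ and equals $I$ for $r\geq r_0+2$. Let $\mathfrak g=-\log\tanh(r/2)$ be the Green function with pole $\tau$. Put $b=\Phi(\mathfrak g)$, where $\Phi$ is smooth on $\RR$, vanishes on $[\mathfrak g(r_0),\infty)$, and has $\Phi''>0$ elsewhere. Then $b$ and $\nabla b$ are bounded, $b=0$ for $r\le r_0$, and $\Delta b=\Phi''(\mathfrak g)\abs{\nabla\mathfrak g}^2>0$ for $r>r_0$. For $F=e^{-Ab}H'$, formula \eqref{eq:scaling} gives
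\[
\Theta_F=e^{-Ab}\big(\Theta_{H'}+A(\Delta b)H'\big).
\]
We have $\Theta_{H'}\geq\Theta$ for $r\le r_0+1$, and $\Theta_{H'}=\lambda I$ for $r\geq r_0+2$. Take the constant $A>0$ so large that $\Theta_F$ is positive definite on the compact annulus in between. Then $\Theta_F\geq\zeta\Theta$ and $\Theta_F\geq\delta I$ on all of $\uhp$, for some $\delta>0$.

The matrices $F^{-1}X_jF$ are bounded. Let $M$ solve the linear equation
\[
dM=-\sum_{j=1}^2(F^{-1}X_jF)(g_t)\,M\,dW^j,\qquad M_0=v .
\]
By \eqref{eq:square}, the process
\[
e^{-\lambda t}F(g_t)[M_t]+\int_0^te^{-\lambda u}\Theta_F(g_u)[M_u]\,du
\]
is a nonnegative local martingale, hence a supermartingale. So $\EE_\lambda(\Theta_F[M])\le F(\tau)[v]=H(\tau)[v]$. Since $\Theta_F\geq\delta I$, the martingale $M$ is admissible. Since $\Theta_F\geq\zeta\Theta$, the infimum in \eqref{eq:leastsquares} is at most $H(\tau)[v]$. This holds for every $\zeta$.

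(2) Given $\veps>0$, choose a cutoff $\zeta$ with $\zeta(\tau)=1$ and $2\abs{\nabla\zeta}^2+2\abs{\Delta\zeta}\le\veps$. A fixed bump function of $r/n$, constant near $0$, will do for large $n$. Put $F=\zeta^2H$, and let $\zeta'$ be a cutoff equal to $1$ on the support of $\zeta$. Where $\zeta>0$, formula \eqref{eq:scaling} gives
\[
\Theta_F=\zeta^2\Theta_H+2\big(\abs{\nabla\zeta}^2-\zeta\Delta\zeta\big)H\le(1+C\veps)\Theta .
\]
Where $\zeta=0$, the function $F$ vanishes together with its first two derivatives. By \eqref{eq:square}, for every admissible $M$ the drift of $e^{-\lambda t}F(g_t)[M_t]$ is therefore at least $-(1+C\veps)e^{-\lambda t}(\zeta'\Theta)(g_t)[M_t]$. Doob's inequality allows us to remove a localizing sequence of stopping times, and we obtain
\[
H(\tau)[v]\le e^{-\lambda t}\,\EE\big(F(g_t)[M_t]\big)+(1+C\veps)\,\EE_\lambda\big((\zeta'\Theta)[M]\big).
\]
The function $\EE\abs{M_t}^2$ is nondecreasing and integrable against $e^{-\lambda t}$, and $F$ is bounded. So the first term on the right tends to $0$ as $t\to\infty$. By \eqref{eq:leastsquares} we get $H\le(1+C\veps)\HH$, and $\veps$ was arbitrary.

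(3) Let $0<c<1$ and put $H'=ce^{-\veps\sy}H$. Since $\Delta\sy$ has compact support in $Y$, we have $\abs{\Delta\sy}H\le C'\Theta$ for some $C'$. By \eqref{eq:scaling}, $\Theta_{H'}\le c(1+C'\veps)\Theta\le\Theta$ for small $\veps$. Now (2) gives $\HH\geq H'$. Let $\veps\to0$, and then let $c\to1$.
\end{proof}

\section{Polystable representations}\label{s:pole}

Let $\rho$ be polystable of slope zero, let $\Theta$ be a source, and put $K=K_\Theta$. We will solve $\Theta_H=\Theta$ for small $\lambda$, and then identify the solution with $\HH$ by Theorem~\ref{t:comparison}. The main task is to find function spaces in which the implicit function theorem applies in spite of the cusps.

A \emph{section} is a function $u\colon\uhp\to\End V$ with $u(\gamma\tau)=\rho(\gamma)u(\tau)\rho(\gamma)^{-1}$. Write $u^\dagger=K^{-1}u^*K$ and $\langle u,u'\rangle=\Tr(uu'^\dagger)$. Put $\omega_j=K^{-1}\partial_jK$ and $\partial_j'=\partial_j+[\omega_j,\cdot\,]$. The involution $\dagger$ interchanges $\partial_j$ and $\partial_j'$. Since $\sum_j\partial_j\omega_j=0$, the operator
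\[
\cJ=y^2\sum_j\partial_j\partial_j'=y^2\sum_j\partial_j'\partial_j
\]
commutes with $\dagger$. Differentiating $\abs u^2$ twice gives
\begin{equation}\label{eq:bochner}
\Delta\abs u^2=2\Re\langle\cJ u,u\rangle+\abs{Du}^2,\qquad\abs{Du}^2=y^2\sum_j\big(\abs{\partial_ju}^2+\abs{\partial_j'u}^2\big).
\end{equation}
As $2\abs{\nabla\abs u}^2\le\abs{Du}^2$, this implies Kato's inequality $\abs u\Delta\abs u\geq\Re\langle\cJ u,u\rangle$. For invertible $u$ we have $(Ku)^{-1}\partial_j(Ku)=\omega_j+u^{-1}\partial_j'u$, and so
\begin{equation}\label{eq:N}
\cN(u):=\sigma(Ku)=y^2\sum_j\partial_j(u^{-1}\partial_j'u)=u^{-1}\cJ u-y^2\sum_ju^{-1}(\partial_ju)u^{-1}(\partial_j'u).
\end{equation}

Let $\cC$ be the Banach space of measurable sections with finite norm
\[
\norm f_\cC=\operatorname*{ess\,sup}\,\sy^{-2}\abs f+\int_Y\sy\abs f .
\]
We use the same norm for scalar functions. Let $\cB$ be the Banach space of bounded sections $u$ with $\cJ u\in\cC$, with the norm $\norm u_\cB=\sup\abs u+\norm{\cJ u}_\cC$. By elliptic regularity its elements lie in $W^{2,p}_{\mathrm{loc}}$ for all finite $p$. Define $\Pi\colon\cC\to\cA$ by
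\[
\Tr(a\,\Pi f)=\int_Y\Tr(af)\qquad\text{for all }a\in\cA .
\]
Fix a smooth function $m\geq0$ on $Y$ with $\int_Ym=1$ and with compact support away from the elliptic points. Then $\Pi(ma)=a$ for $a\in\cA$.

\begin{lem}\label{l:gradient}
We have $\norm{\,\abs{Du}^2}_\cC\le C\norm u_\cB^2$. The map $\cN$ is holomorphic from a neighbourhood of $1$ in $\cB$ to $\cC$. Its derivative at $1$ is $\cJ$, and $\Pi\cN(u)=0$ and $\Pi\cJ u=0$.
\end{lem}

\begin{proof}
Take a Euclidean unit disc in a cusp, and a basis of $V$ that is $K$-orthonormal at its centre. By Theorem~\ref{t:simpson}(1), the matrices $K^{\pm1}$ and $\omega_j$ are bounded on the disc, uniformly in its position. Interior $W^{2,p}$ estimates for
\[
\sum_j\big(\partial_j^2u+[\omega_j,\partial_ju]\big)=y^{-2}\cJ u
\]
give $\abs{Du}\le C\sy\norm u_\cB$. The same estimate holds on compact subsets of $Y$.

Let $\zeta_0$ be a bump function equal to $1$ near $0$, and put $\zeta_n=\zeta_0(\sy/n)$. The integrals $\int_Y\abs{\Delta(\sy\zeta_n)}$ are bounded, because a cusp contributes $\int\abs{(y\zeta_0(y/n))''}\,dy=O(1)$. Multiply \eqref{eq:bochner} by $\sy\zeta_n$, integrate by parts, and let $n\to\infty$. This gives $\int_Y\sy\abs{Du}^2\le C\norm u_\cB^2$, and the first claim follows.

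Inversion is holomorphic near $1$ in the supremum norm. So the first claim and the last expression in \eqref{eq:N} show that $\cN$ is holomorphic, with derivative $\cJ$ at $1$. For $a\in\cA$, the integrable function $\Tr(a\cN(u))$ is the divergence of a square integrable vector field on $Y$, again by \eqref{eq:N}. Since $\int_Y\abs{\nabla\zeta_n}^2=O(1/n)$, its integral vanishes. The same argument applies to $\cJ u$.
\end{proof}

\begin{lem}\label{l:fredholm}
The operator $\cJ\colon\cB\to\cC$ is Fredholm of index zero, with kernel $\cA$ and image $\ker\Pi$.
\end{lem}

\begin{proof}
Bounded subharmonic functions on $Y$ are constant. If $\cJ u=0$, then \eqref{eq:bochner} shows that $Du=0$. So $u$ is a constant matrix commuting with $\rho$. It preserves the filtrations because it is bounded for a tame metric. Conversely $\cA\subset\ker\cJ$ by Theorem~\ref{t:simpson}(2). The same argument shows that $m-\cJ$ is injective.

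We claim that $m-\cJ$ is surjective. By conformal invariance, the Green kernel of the scalar operator $m-\Delta$ is that of a Schr\"odinger operator with nonnegative, nonzero potential on the compactification of $Y$. It is positive and has a logarithmic singularity. For two points of a cusp, with $q=\be(\tau)$ and $q'=\be(\tau')$, it is at most
\[
C\big(1+\abs{\log\abs{q-q'}}\big)\le C'\big(y'+\log^+\abs{1-q/q'}^{-1}\big).
\]
The last term has bounded integral against $dx'dy'$. Hence for $f\in\cC$ there is a function $w\geq0$ with $(m-\Delta)w=\abs f$ and $\sup w\le C\norm f_\cC$.

Solve $(m-\cJ)u_n=f$ on $\{\sy\le n\}$ with zero boundary values. This is possible because the operator is elliptic, self-adjoint and positive. Kato's inequality gives $(m-\Delta)\abs{u_n}\le\abs f$ weakly, so $\abs{u_n}\le w$ by the maximum principle. By interior estimates, a subsequence converges locally to a bounded solution of $(m-\cJ)u=f$. This proves the claim.

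Multiplication by $m$ is a compact operator from $\cB$ to $\cC$, by the gradient bound of Lemma~\ref{l:gradient}. So $\cJ$ is Fredholm of index zero. Its image lies in $\ker\Pi$ and has the same codimension.
\end{proof}

We can now prove the precise form of Theorem~\ref{t:main}.

\begin{thm}\label{t:pole}
Let $\rho$ be polystable of slope zero, and let $\Theta$ be a source. There is a holomorphic map $\lambda\mapsto u_\lambda$ from a disc around $0$ to $\cB$, with $u_0=1$, such that for real $s>1$ close to $1$
\[
\HH(\tau,s)=\lambda^{-1}\,\sy^{-\lambda}K_\Theta(\tau)\,u_\lambda(\tau).
\]
For these $s$, the function $\HH$ is a smooth metric and satisfies $\lambda\HH-\cT(\HH)=\Theta$. It is finite for all $s>1$, and
\[
\Res_{s=1}\HH(\tau,s)=K_\Theta(\tau).
\]
\end{thm}

\begin{proof}
For $H=\lambda^{-1}\sy^{-\lambda}Ku$, the equation $\lambda H-\cT(H)=\Theta$ becomes
\begin{equation}\label{eq:u}
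\cN(u)=\lambda F(u,\lambda),\qquad F(u,\lambda)=1+\Delta\log\sy-\sy^\lambda u^{-1}K^{-1}\Theta .
\end{equation}
The function $1+\Delta\log\sy$ has compact support and integral $\abs Y$, and $K^{-1}\Theta$ decays faster than any power of $\sy$. So $F$ is holomorphic near $(1,0)$ with values in $\cC$, and $\Pi F(1,0)=0$ by \eqref{eq:normal}. Consider
\[
\Psi(u,\lambda)=\cN(u)-\lambda F(u,\lambda)+m\,\Pi F(u,\lambda).
\]
We have $\Psi(1,0)=0$. The derivative in $u$ at this point is
\[
\dot u\longmapsto\cJ\dot u+m\,\Pi(\dot uK^{-1}\Theta),
\]
which is Fredholm of index zero by Lemma~\ref{l:fredholm}. Suppose that $\dot u$ lies in its kernel. Applying $\Pi$ gives $\Pi(\dot uK^{-1}\Theta)=0$, and then $\cJ\dot u=0$, so $\dot u\in\cA$. Pairing with $\dot u^\dagger\in\cA$ gives $\int_Y\Tr(\dot u^\dagger\dot uK^{-1}\Theta)=0$, and hence $\dot u=0$. The derivative is therefore invertible.

By the implicit function theorem, $\Psi(\cdot,\lambda)$ has a unique zero $u_\lambda$ near $1$ for small $\lambda$, and it is holomorphic in $\lambda$. Applying $\Pi$ to $\Psi=0$ gives $(1-\lambda)\Pi F=0$. So $u_\lambda$ solves \eqref{eq:u}. Conversely, for $\lambda\neq0$ every solution of \eqref{eq:u} near $1$ has $\Pi F=0$, and is thus a zero of $\Psi$.

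Now let $\lambda>0$ be small. Since $\cT(H^*)=\cT(H)^*$, the section $u_\lambda^\dagger$ also solves \eqref{eq:u}. As $\dagger$ is an isometry of $\cB$, uniqueness gives $u_\lambda^\dagger=u_\lambda$. So $H=\lambda^{-1}\sy^{-\lambda}Ku_\lambda$ is Hermitian, and it is positive definite because $u_\lambda$ is uniformly close to $1$. Its first derivatives are H\"older continuous, so it is smooth by Schauder theory. It satisfies $\Theta_H=\Theta$ and $H\le C_\veps e^{\veps\sy}\Theta$. Parts (1) and (3) of Theorem~\ref{t:comparison} give $\HH=H$.

If we keep this $H$ and increase $\lambda$, then $\Theta_H\geq\Theta$. So $\HH$ is finite for all $s>1$. The formula for the residue follows from $\lambda=s(s-1)$.
\end{proof}

\begin{ex}\label{e:modular}
Let $\rho$ be an irreducible representation of $\SL_2(\ZZ)$, with any exponents $L$ and with the seed $h$ of Example~\ref{e:exponents}. The balanced filtration is stable. Unfolding \eqref{eq:source} in Lemma~\ref{l:normal} gives
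\[
\Res_{s=1}\HH(\tau,s)=\left(\frac3{\pi d}\int_0^\infty\!\!\int_0^1\Tr(K_0^{-1}h)\,\psi(y)\,\frac{dx\,dy}{y^2}\right)K_0(\tau).
\]
If $\Re\Tr L\geq0$, then $\be(L\tau)^*K_0\,\be(L\tau)$ grows at most polynomially in the cusp, so the residue is tame for $L$ in the sense of \cite{Franc}. If $\Re\Tr L<0$, no harmonic metric $K$ is tame in that sense, because $\log\det K$ would be a harmonic function on $Y$ tending to $-\infty$ at the cusp.
\end{ex}

\section{Arbitrary representations}\label{s:abscissa}

We need two preparations for the proof of Theorem~\ref{t:abscissa}.

First, a stable filtered representation $Q$ of slope $\mu$ has a tame metric $K_Q$ with $\sigma(K_Q)=\mu$ that satisfies Theorem~\ref{t:simpson}(1). If $Y$ is compact then $\mu=0$, and there is nothing to prove. Otherwise, choose a cusp, and let $f$ be $\abs Y$ times the constant Laurent coefficient at $s=1$ of its classical Eisenstein series. Then $\Delta f=1$, and $f$ has bounded Euclidean derivatives in the cusps. Also $f=\abs Yy+O(\log y)$ in the chosen cusp and $f=O(\log y)$ in the others. Subtract $\mu\abs Y$ from the weights at the chosen cusp, apply Theorem~\ref{t:simpson}, and multiply the resulting metric by $e^{\mu f}$.

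Second, we need $\sigma$ in a moving frame. Let $P$ be a smooth invertible matrix function, and suppose that $P^*HP=H_0$. Put $\vartheta_j=P^{-1}\partial_jP$ and $\omega_j=H_0^{-1}\partial_jH_0$, and let $\dagger$ denote the adjoint for $H_0$. Then $P^{-1}(H^{-1}\partial_jH)P=\omega_j-\vartheta_j-\vartheta_j^\dagger$. Differentiating once more gives
\begin{equation}\label{eq:frame}
\begin{gathered}
P^{-1}\sigma(H)P=\sigma(H_0)-Z-Z^\dagger-y^2\sum_j[\vartheta_j,\vartheta_j^\dagger],\\
\text{where }Z=y^2\sum_j\big(\partial_j\vartheta_j+[\omega_j,\vartheta_j]\big).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:abscissa}]
The weights of a quotient are among those of $V$, so only finitely many slopes occur. Let $\pi\colon V\to Q$ be a quotient of slope $\mu_{\max}$ whose dimension is as small as possible. It is stable.

Suppose that $\lambda\le\mu_{\max}$. The quotient metric $\Theta'$ of $\Theta$ is a source for $Q$. Let $\HH'$ be its reduced metric. Since $\Theta[v]\geq\Theta'[\pi v]$ and $\pi$ preserves admissibility, \eqref{eq:leastsquares} gives $\HH[v]\geq\HH'[\pi v]$. For every $c>0$ we have
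\[
\Theta_{cK_Q}=c(\lambda-\mu_{\max})K_Q\le\Theta'.
\]
So $\HH'\geq cK_Q$ by Theorem~\ref{t:comparison}(3). Thus $\HH(\tau,s)[v]=\infty$ whenever $\pi v\ne0$.

Now suppose that $\lambda=\mu_{\max}+3\delta$ with $\delta>0$. Every quotient of $\ker\pi$ has slope at most $\mu_{\max}$, since otherwise the corresponding extension of $Q$ would be a quotient of $V$ of larger slope. By induction there are subrepresentations $0=V^0\subset\dots\subset V^k=V$ such that each $Q_i=V^i/V^{i-1}$ is stable of slope $\mu_i\le\mu_{\max}$.

Choose a smooth equivariant splitting $P(\tau)\colon\bigoplus Q_i\to V$ of this flag as follows. In a cusp, take a splitting $P_0$ compatible with the filtration and with $\rho(-I)$. Put $P=\be(Lx)P_0\,\be(-L'x)$, where $L$ is a polynomial in $\rho(T)$ with $\be(L)=\rho(T)$ and $L'$ is the induced map on $\bigoplus Q_i$. Extend $P$ by a partition of unity. For $\veps>0$ and $t\geq1$, define a metric $H$ by
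\[
P^*HP=H_0=\bigoplus_i(te^{\veps\sy})^iK_{Q_i}.
\]
Then $\sigma(H_0)=\bigoplus_i(\mu_i+i\veps\Delta\sy)$. Fix $\veps$ so small that this is at most $\mu_{\max}+\delta$.

The maps $\vartheta_j$ and $Z$ in \eqref{eq:frame} strictly lower the index $i$. In a cusp, $\vartheta_j$ and $\partial_j\vartheta_j$ depend only on $x$ and preserve the filtration, while $\omega_j$ is block diagonal and bounded. Hence $y\vartheta_j$ and $Z$ have norm $O(\sy^C)$ for the tame metric $\bigoplus K_{Q_i}$. Their norm for $H_0$ is then $O(t^{-1/2}e^{-\veps\sy/2}\sy^C)$, which tends to $0$ uniformly as $t\to\infty$. For large $t$ we get $\sigma(H)\le\mu_{\max}+2\delta$.

Since $H$ dominates a tame metric, $H^{-1}\Theta$ is bounded. After multiplying $H$ by a large constant we have $\sigma(H)+H^{-1}\Theta\le\lambda$. Theorem~\ref{t:comparison}(1) gives $\HH\le H$.
\end{proof}

\section{An indecomposable family}\label{s:family}

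Let $\Gamma=\SL_2(\ZZ)$, and let $\chi$ be the character of $\eta^4$. For $c\ne0$ and $z\in\uhp$, put $f(\tau)=c\int_z^\tau\eta^4$. Then $f(\gamma\tau)=\chi(\gamma)f(\tau)+f(\gamma z)$, and the representations
\[
\rho(\gamma)=\begin{pmatrix}\chi(\gamma)&f(\gamma z)\\0&1\end{pmatrix}
\]
form the family of \cite[\S6]{Franc}. They do not split, so the trivial character is their only proper nonzero quotient. The exponents $L$ chosen there have eigenvalue $\frac16$ on the invariant line and $0$ on the other eigenline of $\rho(T)$.

Put $w=\abs{\nabla f}^2=2y^2\abs{c\eta^4}^2$, and let $\theta$ be the upper left entry of the source. Both are functions on $Y$. We write $\langle w\rangle$ and $\langle\theta\rangle$ for their mean values, when these exist.

\begin{prop}
For the balanced filtration of $L$, the reduced Eisenstein metric of $\rho$ has a simple pole at $s=1$, and its residue is a harmonic metric that is tame for $L$. For the filtration with both weights zero,
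\[
\lim_{s\downarrow1}\,(s-1)^2\,\HH(\tau,s)=\frac{\langle\theta\rangle\langle w\rangle}2\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
\end{prop}

\begin{proof}
The balanced weights are $\pm\pi/3$, and the trivial quotient has weight $-\pi/3$. So this filtration is stable, and Theorem~\ref{t:pole} applies. Tameness for $L$ follows as in Example~\ref{e:modular}.

Now let both weights be zero. Then $\theta$ and $w$ decay rapidly in the cusp. By Lemmas~\ref{l:gradient} and \ref{l:fredholm} for the trivial representation, there are real functions $u_1$ and $u_2$ on $Y$ with
\[
\Delta u_1=1+\frac w{\langle w\rangle}-\frac{2\theta}{\langle\theta\rangle},\qquad\Delta u_2=1-\frac w{\langle w\rangle},
\]
such that $u_i=-\log\sy+O(1)$ and $\abs{\nabla u_i}=O(\sy)$. The matrix $P=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ is an equivariant splitting, and it is bounded in the cusp. For small $t>0$ define a metric $H_t$ by
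\[
P^*H_tP=\diag(p,q),\qquad p=\frac{\langle\theta\rangle}{2t}e^{tu_1},\qquad q=\frac{\langle\theta\rangle\langle w\rangle}{2t^2}e^{tu_2}.
\]
Thus $p/q=t/\langle w\rangle+O(t^2)$. We compute in the frame $P$, and measure errors in the $H_t$-norm, uniformly on $Y$. In \eqref{eq:frame} we have
\[
y^2\sum_j[\vartheta_j,\vartheta_j^\dagger]=\frac pq\diag(w,-w).
\]
Since $\Delta f=0$ and $\nabla f$ decays exponentially, $\abs Z=(p/q)^{1/2}\abs{\nabla\log(p/q)\cdot\nabla f}=O(t^{3/2})$. Finally $H_t^{-1}\Theta=\diag(2t\theta/\langle\theta\rangle,0)+O(t^{3/2})$. Adding these terms to $\diag(t\Delta u_1,t\Delta u_2)$ with the signs in \eqref{eq:frame}, we find
\[
\sigma(H_t)+H_t^{-1}\Theta=t+O(t^{3/2}).
\]
Put $t_\pm=\lambda\pm C\lambda^{3/2}$ with $C$ large. For small $\lambda$, Theorem~\ref{t:comparison} gives $H_{t_+}\le\HH\le H_{t_-}$. Multiplying by $\lambda^2$ and letting $\lambda\to0$ gives the stated limit.
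\end{proof}

\section{Higgs bundles}\label{s:higgs}

Let $Y$ be a compact hyperbolic surface, and let $\mathcal E$ be a Higgs bundle on $Y$. Pull it back to $\uhp$ and trivialize it holomorphically, so that the Higgs field is $\phi(\tau)\,d\tau$ with $\phi$ a holomorphic matrix. Hitchin's equation for a metric $H$ is $\sigma_\phi(H)=0$, where
\[
\sigma_\phi(H)=4y^2\big(\partial_{\bar\tau}(H^{-1}\partial_\tau H)-[\phi,H^{-1}\phi^*H]\big).
\]
Suppose that $\mathcal E$ is polystable of degree zero, and let $\cA$ be its algebra of endomorphisms as a Higgs bundle. By \cite{Hitchin} and \cite{Simpson88} there is a solution $K_0$, the algebra $\cA$ is closed under adjoints, and the solutions are the $K_0b$ with $b\in\cA$ positive. Let $\Theta$ be any Hermitian metric on $\mathcal E$. As in Lemma~\ref{l:normal}, a unique solution $K_\Theta$ satisfies \eqref{eq:normal}.

We use the origin of Hitchin's equation as a reduction from four dimensions \cite{Hitchin}. Let $G'=\uhp\times\CC$, with complex coordinates $(\tau,w)$ and real coordinates $(x_1,\dots,x_4)=(x,y,\Re w,\Im w)$. Dilations, together with translations in $x$ and $w$, act simply transitively and make $G'$ a group. In Section~\ref{s:reduced}, replace $G$ by $G'$ and use the left-invariant operators
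\[
X_j=\sqrt2\,y\,\partial_{x_j}\quad(1\le j\le4),\qquad\Delta'=y^2\sum_{j=1}^4\partial_{x_j}^2 .
\]
Cutoffs are now functions on $G'$, and there is no condition of $\SO(2)$-finiteness. Index the Gram matrix by the empty word and by the combinations $\alpha1+i\,\alpha2$ and $\alpha3+i\,\alpha4$, where $\alpha$ has length less than $n$. Its entries are $E_{\bar\beta*\beta'}$. The Higgs field enters through the lift
\[
\widetilde H(\tau,w)=e^{w\phi(\tau)^*}H(\tau)\,e^{\bar w\phi(\tau)} .
\]
We define $\HH(\tau,s)$ to be the reduced metric of $\widetilde\Theta$, evaluated at $(\tau,0)$. The following result contains Theorem~\ref{t:higgs}.

\begin{thm}
The form $\HH(\tau,s)$ is finite for $s>1$. It continues meromorphically to a neighbourhood of $s=1$, with a simple pole of residue $K_\Theta(\tau)$.
\end{thm}

\begin{proof}
Let $g_t$ solve the It\^o equations $dx_j=\sqrt2\,y\,dW^j$. Then \eqref{eq:ito} holds with the elliptic operator $\Delta'$. The proof of Proposition~\ref{p:gram} gives \eqref{eq:leastsquares}, where the admissible martingales are now those of the form
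\[
dM=\xi_1\frac{dW^1+i\,dW^2}{\sqrt2}+\xi_2\frac{dW^3+i\,dW^4}{\sqrt2}.
\]
Put $Y_1=2y\partial_\tau$ and $Y_2=2y\partial_w$. In place of \eqref{eq:square}, the drift of $F(g_t)[M_t]$ is
\[
\cT'(F)[M]+\sum_{j=1}^2F\big[\xi_j+F^{-1}(Y_jF)M\big],\qquad\cT'(F)=\Delta'F-\sum_{j=1}^2(Y_jF)^*F^{-1}Y_jF .
\]
Formula \eqref{eq:scaling} holds for $\cT'$ and $\Delta'$.

The proofs of Theorem~\ref{t:comparison}(1) and (2) used two further inputs. The first was the function $\mathfrak g$. Here we take the Euclidean Green function of the half space $G'\subset\RR^4$, namely $\abs{p-p_0}^{-2}-\abs{p-p_1}^{-2}$, where $p_1$ is the reflection of the base point $p_0$. Its superlevel sets exhaust $G'$ by compact sets, and they replace the balls. Its gradient vanishes nowhere, and its derivatives $X_j\mathfrak g$ are bounded away from the pole. The second input was a slowly varying cutoff. A bump function of $r/n$ works again, where $r$ is now the distance in hyperbolic four-space, because $\Delta'$ differs from the hyperbolic Laplacian by $2y\partial_y$. So both parts hold on $G'$.

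Since $e^{\bar w\phi}$ is holomorphic in $\tau$ and commutes with $\phi$, and since $\partial_w\widetilde H=\phi^*\widetilde H$ and $\partial_{\bar w}\widetilde H=\widetilde H\phi$, we have
\[
\cT'(\widetilde H)=e^{w\phi^*}\,H\sigma_\phi(H)\,e^{\bar w\phi}.
\]
Any two metrics on $\mathcal E$ are comparable, and hence so are their lifts. It follows that $\HH=H$ for every metric $H$ on $\mathcal E$ with $\sigma_\phi(H)+H^{-1}\Theta=\lambda$, and that $\HH$ is then finite for all larger $\lambda$.

We solve this equation for small $\lambda$ in the form $H=\lambda^{-1}Ku$, where $K=K_\Theta$. Put $\partial_K=\partial_\tau+[K^{-1}\partial_\tau K,\cdot\,]$. The equation is $\cN(u)=\lambda(1-u^{-1}K^{-1}\Theta)$, where
\[
\cN(u)=\sigma_\phi(Ku)=4y^2\big(\partial_{\bar\tau}(u^{-1}\partial_Ku)-[\phi,u^{-1}[\phi^\dagger,u]]\big).
\]
This map is holomorphic near $1$ between the H\"older spaces $C^{2,1/2}$ and $C^{0,1/2}$ of sections of $\End\mathcal E$. By Stokes' theorem, $\int_Y\Tr(a\cN(u))=0$ for $a\in\cA$. The derivative $\cJ$ of $\cN$ at $1$ is elliptic and self-adjoint, and
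\[
\int_Y\langle\cJ u,u\rangle=-4\int_Yy^2\big(\abs{\partial_Ku}^2+\abs{[\phi^\dagger,u]}^2\big).
\]
So $\cJ$ has index zero and kernel $\cA^\dagger=\cA$. Finally, the map $H\mapsto H\sigma_\phi(H)$ commutes with conjugate transposition. These are the properties used in the proof of Theorem~\ref{t:pole}. That proof, with $\sy=1$, gives a holomorphic family of solutions $u_\lambda$ with $u_0=1$, self-adjoint for small $\lambda>0$. Hence $\HH=\lambda^{-1}K_\Theta u_\lambda$ for such $\lambda$, which proves the theorem.
\end{proof}

When $\phi=0$, the residue is the flat metric of Narasimhan and Seshadri on a polystable vector bundle of degree zero.

\end{document}
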